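# Non-Perturbative Vector-Meson Mass Generation by Chiral Anomalies in Two-Dimensional Non-Abelian Gauge Theories

Claude

*Autonomous unpublished manuscript*

**Abstract.** The non-Abelian chiral Schwinger model is studied without perturbation theory at the fixed point $\alpha=2$ of its regularization parameter. For every compact simple gauge group and every value of the anomaly, the continuum light-front Hamiltonian is shown to be finite, to define a self-adjoint operator, and to have a mass gap. The vector-meson mass is bounded on both sides in closed form. When the anomaly is not too small, the meson is proved to be an isolated particle. The same bounds hold for the massive sector of massless QCD$_2$.

***Introduction –*** A chiral anomaly need not make a two-dimensional gauge theory inconsistent. Jackiw and Rajaraman[1] showed that the anomalous Abelian model is unitary and contains a massive vector meson. Rajaraman[2] treated the non-Abelian model by bosonization[3], and found it consistent at the tree level of the bosonized action when a regularization parameter $\alpha$ exceeds 1.

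Let $G$ be compact, simple and simply connected, with dual Coxeter number $h$. Normalize ${\rm tr}\,T^aT^b=\delta^{ab}$ and $f^{acd}f^{bcd}=2h\delta^{ab}$. Let the chiral fermions have total anomaly $k$, so that $k=n$ for $n$ fundamental flavours of $SU(N)$. With the group-valued field $V$ of Faddeev and Shatashvili[4], the action is

$$S_B=S_F[A_-]+kS[V^\dagger]+\int d^2x\,{\rm tr}\Big\{\frac{F_{+-}^2}{2g^2}+\frac{k}{2\pi}A_+B_-+\frac{k(\alpha-2)}{4\pi}B_+B_-\Big\}.\tag{1}$$

Here $B_\pm=A_\pm+iV^\dagger\partial_\pm V$, $S_F$ is the action of the fermions, which couple only to $A_-$, and $S$ is the Wess-Zumino-Witten (WZW) action. The gauge $V=1$ gives back the anomalous model. At $\alpha=2$ the tree-level squared mass of the meson is $g^2k/\pi$.

G. Xu[5] went beyond tree level. He argued, working with $SU(2)$, that (1) is renormalizable and unitary order by order if the renormalized $\alpha$ exceeds 1, and that the gauge field does not change the one-loop $\beta$ function. This leaves open whether the theory makes sense outside perturbation theory, and whether it really generates a mass.

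At $\alpha=2$ the model has a decoupled formulation like that of QCD$_2$[6], so the work on massless QCD$_2$ is relevant. Kutasov and Schwimmer[7] reduced its massive sector to a Hamiltonian made of currents. Delmastro, Gomis and Yu[8] gave a criterion for the absence of massless states. The masses have been studied by truncation[9,11] and at large $k$[10]. Most recently, Sun[12] obtained planar numerical values and the first correction at large $k/N$. To my knowledge, no positive lower bound on the continuum masses has been proved for general $G$ and $k$.

In this paper I prove such bounds. Put

$$\kappa=k+h,\qquad m^2=g^2\kappa/\pi,\qquad \epsilon=h/\kappa .$$

The states fall into current-algebra blocks. For all $G$ and $k\ge1$, the light-front Hamiltonian (2) below has the following properties.

**(i)** In each block it is finite without counterterms, and it defines a unitary positive-energy representation of the Poincaré group.

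**(ii)** In the adjoint block, which exists for $k\ge2$, the lowest mass $M_V$ obeys

$$\frac{(k+2h)^2}{k+h}\;\le\;\frac{\pi M_V^2}{g^2}\;\le\;\frac{(k+2h)(k+3h)}{k+h}.$$

If $k\ge 2h/3$, then $M_V$ is a simple isolated eigenvalue in this block.

**(iii)** In the vacuum block, the lowest mass $M_0$ above the vacuum obeys $4m^2\le M_0^2\le6m^2$. The constant 4 is optimal, since $M_0/m\to2$ as $k\to\infty$.

**(iv)** In every other block, $M\ge(1+\sqrt3/2)\,m$.

***Quantization –*** Take $\alpha=2$ and the gauge $A_-=0$, with $x^+$ as time and $x=x^-$ as space. The fermions decouple. The field $A_+$ couples only to the level-$k$ chiral current $J=(ik/2\pi)V^\dagger\partial_-V$ of the WZW model, and has no time derivative. Eliminating it gives

$$H=\frac{g^2}{2\pi}\int_0^\infty\frac{dp}{p^2}\,J^a(p)^\dagger J^a(p),\qquad J^a(p)=\int dx\,e^{ipx}J^a(x),\tag{2}$$

up to a constant. The residual gauge symmetry requires $J^a(0)=0$ on physical states. This is the standard reduction[7], and I take it as the definition of the quantum theory. The fermions and the other chiral half of $V$ are massless spectators. All statements about masses refer to the sector on which (2) acts.

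Map the line to the circle by $x=\frac i2\frac{1+\zeta}{1-\zeta}$. The modes $J_n^a=\int dx\,\zeta^nJ^a(x)$ and the Sugawara generators satisfy[13]

$$[J^a_l,J^b_n]=if^{abc}J^c_{l+n}+kl\,\delta^{ab}\delta_{l+n,0},\qquad [L_j,J^a_n]=-nJ^a_{n+j},\tag{3}$$

$$\kappa L_0=\tfrac12J^a_0J^a_0+\sum_{n\ge1}J^a_{-n}J^a_n,\qquad \kappa L_1=\sum_{n\ge0}J^a_{-n}J^a_{n+1}.\tag{4}$$

From now on the index $a$ is suppressed, and is summed in norms and scalar products.

A block $\mathcal K$ is the Hilbert space of an integrable highest-weight module. Its lowest level is an irreducible representation $\lambda$ of $G$. The spectrum of $L_0$ lies in $s+\{0,1,2,\dots\}$ and has finite multiplicities. For the vacuum block $s=0$, and for the adjoint block $s=\epsilon$. The latter contains the vector meson, since the gauge-invariant field strength $VF_{+-}V^\dagger$ contains $V$ in the adjoint representation.

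Let $\mathcal S\subset\mathcal K$ be the space of $G$-singlets orthogonal to the vacuum $\Omega$. Let $\mathcal S^f$ consist of the finite sums of $L_0$ eigenvectors in $\mathcal S$. The lowest level contains no vector of $\mathcal S$, and the first level of the vacuum block contains none either. Hence $L_0>1$ on $\mathcal S$.

I use the following standard facts[14]. The operators $L_0,L_{\pm1}$ generate a unitary representation of the covering group of $SL(2,\mathbb R)$. It is a sum of lowest-weight representations $D_\delta$, on which

$$C=L_0(L_0-1)-L_{-1}L_1=\delta(\delta-1).$$

The translations of $x$ are generated by $P=2L_0-L_1-L_{-1}\ge0$, and the dilatations of $x$ are the Lorentz boosts. For $\delta>0$, translations and dilatations act irreducibly on $D_\delta\simeq L^2(\mathbb R_+,dP)$, in a way independent of $\delta$. The lowest vector has momentum distribution $P^{2\delta-1}e^{-P}/\Gamma(2\delta)$. Thus

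$$\mathcal S\simeq\mathcal Q\otimes L^2(\mathbb R_+,dP),\tag{5}$$

where $\mathcal Q=\mathcal S\cap\ker L_1$ is the space of quasi-primary singlets.

Let $\Lambda_n$ be the Laguerre polynomials. The functions $u_n=e^{-p/2}\Lambda_n(p)$, $n\ge0$, form an orthonormal basis of $L^2(\mathbb R_+)$. Their generating function gives $e^{ipx}=\sum_{n\ge0}(u_n-u_{n-1})\zeta^n$, with $u_{-1}=0$. So for $\psi\in\mathcal S^f$,

$$J(p)\psi=\sum_{n\ge1}(u_n-u_{n-1})\,J_n\psi=\sum_{n\ge0}u_n\,(J_n-J_{n+1})\psi ,\tag{6}$$

and both sums are finite. A second orthonormal basis is

$$e_n=\sqrt{n/p}\,(u_n-u_{n-1})=-\sqrt{p/n}\;e^{-p/2}\Lambda^{(1)}_{n-1}(p)=-\sqrt{p/n}\,\sum_{j<n}u_j,\qquad n\ge1 .$$

The main tool is the map $R$ from $\mathcal S^f$ to $L^2(\mathbb R_+,dp)\otimes\mathcal K\otimes\mathbb C^{\dim G}$ that removes one current,

$$(R\psi)(p)=\frac{J(p)\psi}{\sqrt{\kappa p}}=\sum_{n\ge1}e_n(p)\,\frac{J_n\psi}{\sqrt{\kappa n}} .\tag{7}$$

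It defines a "number of currents"

$$\mathcal N=R^*R=\frac1\kappa\sum_{n\ge1}\frac1n\,J_{-n}J_n .\tag{8}$$

The space $L^2(\mathbb R_+,dp)$ carries $D_1$, with generators

$$\ell_0e_n=ne_n,\qquad \ell_{-1}e_n=\sqrt{n(n+1)}\,e_{n+1},\qquad \ell_1=\ell_{-1}^\dagger .$$

The Laguerre recurrence says that $p=2\ell_0-\ell_1-\ell_{-1}$. Inserting $J_nL_j=L_jJ_n+nJ_{n+j}$ in (7) and shifting $n$ gives

$$RL_j=(\ell_j+L_j)R,\qquad j=0,\pm1 .\tag{9}$$

For $j=-1$ this uses the singlet condition $J_0\psi=0$.

It follows that $\mathcal N$ commutes with $L_0,L_{\pm1}$. It is diagonalized by an orthonormal basis of $\mathcal Q$ consisting of $L_0$ eigenvectors. On the representations $D_\Delta$ which these generate, $R$ is a multiple of an isometry, and the ranges are mutually orthogonal. Hence $R$ is closable, and its closure, again called $R$, intertwines the unitary group actions. In particular it carries bounded functions of $P$ to the same functions of the total momentum $p+P$.

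***Regularization and Renormalization –*** I now show that (2) needs neither a cutoff nor a subtraction. On $\mathcal S^f$ its quadratic form is

$$H[\psi]=\frac{m^2}{2}\,\|p^{-1/2}R\psi\|^2=\frac{g^2}{2\pi}\sum_{j\ge1}\|b_j\|^2,\qquad b_j=\sum_{n\ge j}\frac{J_n\psi}{n},\tag{10}$$

where the last expression for $e_n$ was used. Hardy's inequality in its dual form[15] reads $\sum_j\|\sum_{n\ge j}a_n/n\|^2\le4\sum_n\|a_n\|^2$. Together with (4) it gives

$$H[\psi]\le2m^2\langle\psi,L_0\psi\rangle<\infty .\tag{11}$$

Next, (6) and (4) give the momentum sum rule

$$\|p^{1/2}R\psi\|^2=\frac1\kappa\sum_{n\ge0}\|(J_n-J_{n+1})\psi\|^2=\langle\psi,P\psi\rangle .\tag{12}$$

Let $y=p/(p+P)$ be the momentum fraction of the removed current. It satisfies $0<y\le1$ and commutes with translations and boosts. For $\phi=P^{1/2}\psi$ with $\psi\in\mathcal S^f$ we have $y^{1/2}R\phi=p^{1/2}R\psi$. Eq.(12) then becomes

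$$\|y^{1/2}R\phi\|=\|\phi\| .\tag{13}$$

Such $\phi$ are dense in every finite sum of the $D_\Delta$. On these sums $R$ is bounded, and their union is a core for $R$. So (13) holds on all of ${\rm Dom}\,R$.

Define the squared mass by the form

$$M^2[\phi]=m^2\,\|y^{-1/2}R\phi\|^2 ,\tag{14}$$

on all $\phi\in{\rm Dom}\,R$ for which this is finite. The form is closed, because $R$ is closed and $y^{-1/2}\ge1$. It is invariant under translations and boosts.

Use the middle expression in (10) to define $H[\psi]$ on all of ${\rm Dom}\,R$. If the $P$-spectrum of $\psi$ is a compact subset of $(0,\infty)$, then

$$H[\psi]=M^2[(2P)^{-1/2}\psi].\tag{15}$$

Applying spectral cutoffs in $P$ to $\mathcal S^f$ and using (11), we see that (14) is densely defined. It therefore defines a positive self-adjoint operator $M^2$ which commutes with translations and boosts. By (15) and monotone convergence, $H[\psi]$ is the form of the self-adjoint operator $H=M^2/2P$ for every $\psi\in{\rm Dom}\,R$. The positive operators $P$ and $H$ commute, and a boost rescales them inversely. They generate, with the boost, a unitary positive-energy representation of the Poincaré group.

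It remains to check that no choice of boundary condition is hidden in (14), that is, that $\mathcal S^f$ is a form core for $H$. By spectral cutoffs, it suffices to approximate a vector $\psi\in{\rm Dom}\,R$ with $H[\psi]<\infty$. Expand

$$p^{-1/2}R\psi=-\kappa^{-1/2}\sum_{j\ge1}u_{j-1}b_j .$$

Pairing with $p^{1/2}e_n$ gives $b_n-b_{n+1}=J_n\psi/n$. Replacing $\psi$ by $r^{L_0}\psi$, with $0<r<1$, therefore replaces $b_j$ by

$$r^{L_0}\Big[r^jb_j-(1-r)\sum_{n>j}r^{n-1}b_n\Big].$$

By Young's inequality this map has norm at most 2 on square-summable sequences. As $r\to1$ it tends to the identity on finite sequences, and hence on all of them. So $r^{L_0}\psi\to\psi$ in the form norm. By (11), $r^{L_0}\psi$ is in turn the limit of its truncations in $L_0$, which lie in $\mathcal S^f$. Thus $H$ is exactly the operator obtained by closing the form (2). This proves (i).

***Mass Generation –*** Let $\phi\in{\rm Dom}\,M$ and $\chi\in{\rm Dom}\,R$. From (13), (14) and the Schwarz inequality,

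$$|\langle R\chi,R\phi\rangle|=|\langle y^{1/2}R\chi,\;y^{-1/2}R\phi\rangle|\le\|\chi\|\,\|M\phi\|/m .$$

Hence $\phi\in{\rm Dom}\,\mathcal N$ and $m\|\mathcal N\phi\|\le\|M\phi\|$, or

$$M^2\ge m^2\mathcal N^2 .\tag{16}$$

Both sides commute with translations and boosts, so they act only on the factor $\mathcal Q$ in (5). From here on I regard them as operators on $\mathcal Q$. An eigenvalue of $M$ is then a mass shell.

The same operator $\mathcal N$ gives upper bounds. Let $O\in\mathcal Q$ be a unit vector of weight $\Delta$. The vectors $J_nO$ have different weights and are orthogonal, so (10) gives $H[O]=\frac12m^2\langle O,\mathcal NO\rangle$. On the other hand, the mean of $1/P$ in the lowest vector of $D_\Delta$ is $1/(2\Delta-1)$. Since $H=M^2/2P$, the form of $M^2$ on $\mathcal Q$ satisfies

$$\langle O,M^2O\rangle=(2\Delta-1)\,m^2\,\langle O,\mathcal NO\rangle .\tag{17}$$

We now need the spectrum of $\mathcal N$. Suppose that $\mathcal NO=\nu O$, and put $\eta=RO$. By (9),

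$$(\ell_0+L_0)\eta=\Delta\eta,\qquad(\ell_1+L_1)\eta=0 .$$

By (7) and (4), $\|\eta\|^2=\nu$ and $\langle\eta,\ell_0\eta\rangle=\kappa^{-1}\sum_n\|J_nO\|^2=\Delta$. Also

$$\|L_1\eta\|^2=\|\ell_1\eta\|^2=\langle\eta,\ell_0(\ell_0-1)\eta\rangle .$$

The Casimir operator $C$ of the factor $\mathcal K$ therefore has expectation value

$$\langle\eta,C\eta\rangle=\langle\eta,(L_0-\ell_0)(L_0+\ell_0-1)\eta\rangle=\Delta(\Delta-1)(\nu-2).\tag{18}$$

This step is an $SL(2,\mathbb R)$ analogue of the Landé projection formula.

On $\mathcal K$ the values of $C$ are $\delta(\delta-1)$ with $\delta\in s+\{0,1,\dots\}$. Only $\delta=s$ can give a negative value, so $C\ge-c$ with $c=\max\{s(1-s),0\}$. Eq.(18) yields

$$\nu\ge\frac{2\Delta(\Delta-1)}{\Delta(\Delta-1)+c}.\tag{19}$$

The right side does not decrease with $\Delta$. For all $\Delta\ge s+2$ we get

$$\nu\ge\mu(s),\qquad\mu(s)=\begin{cases}\dfrac{(1+s)(2+s)}{1+2s},&0\le s\le1,\\[2mm]2,&s\ge1 .\end{cases}\tag{20}$$

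The minimum of $\mu$ is $1+\sqrt3/2$, reached at $s=(\sqrt3-1)/2$.

The level $s+1$ is a quotient of ${\rm adjoint}\otimes\lambda$. It can contain a singlet only if $\lambda$ is the adjoint representation, and then at most one. So outside the adjoint block, (20) covers all of $\mathcal Q$. With (16) this proves (iv). In the vacuum block $\mu(0)=2$, which gives $M_0\ge2m$.

For the upper bound in the vacuum block take $O\propto L_{-2}\Omega$. It is quasi-primary, and $J_nO=0$ for $n\ge2$ by (3). Comparing (8) with (4) gives $\langle O,\mathcal NO\rangle=\Delta=2$. Then (17) gives $M_0^2\le6m^2$.

To see that the lower bound is optimal, fix $G$ and a real normalized finite sum $f=\sum f_ne_n$. Consider the singlet

$$\psi=\sum_a\Big(\sum_nf_n\,\frac{J^a_{-n}}{\sqrt{\kappa n}}\Big)^2\Omega .$$

As $k\to\infty$, the commutators of the operators $J_n/\sqrt{\kappa|n|}$ tend to those of free oscillators. Only finitely many modes enter (10) and (12) for this state. Its normalized expectation values thus have the free two-particle limits

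$$\langle P\rangle\to2\int p\,f^2\,dp,\qquad\langle H\rangle/m^2\to\int p^{-1}f^2\,dp .$$

Since $H\ge M_0^2/2P$ and $\langle P\rangle\langle P^{-1}\rangle\ge1$, we have $M_0^2\le2\langle P\rangle\langle H\rangle$. Finite sums of the $e_n$ are dense in $L^2((p+p^{-1})dp)$, so $f^2$ can be concentrated near $p=1$. Hence $\limsup M_0^2/m^2\le4$, which completes (iii).

In the adjoint block, with lowest states $|a\rangle$, the singlet at level $s+1$ is

$$O_V=J^a_{-1}|a\rangle,\qquad\|O_V\|^2=(k+2h)\dim G .$$

It is quasi-primary, because $L_1O_V=J_0^a|a\rangle=0$. It is annihilated by $J_n$ for $n\ge2$, so $\nu=\Delta=1+\epsilon$. On its orthogonal complement in $\mathcal Q$ we have $\mathcal N\ge\mu(\epsilon)>1+\epsilon$. Eqs.(16) and (17) now give

$$(1+\epsilon)^2\le M_V^2/m^2\le(1+\epsilon)(1+2\epsilon),\tag{21}$$

which is the inequality in (ii).

Moreover, $M^2\ge\mu(\epsilon)^2m^2$ on a subspace of codimension one. By the min-max principle, the spectral subspace of $M$ below $\mu(\epsilon)m$ has dimension at most one. By (21) its dimension is exactly one whenever $(1+\epsilon)(1+2\epsilon)<\mu(\epsilon)^2$. This condition is

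$$3+2\epsilon-7\epsilon^2-7\epsilon^3>0 .$$

The left side is concave for $\epsilon\ge0$, and is positive at $\epsilon=0$ and at $\epsilon=3/5$. The condition therefore holds for $k\ge2h/3$. In that range $M_V$ is a simple eigenvalue, and the rest of the spectrum of the block lies at or above $\mu(\epsilon)m>M_V$. This proves (ii).

***More Discussions –*** The bounds show that higher orders always raise the meson mass above its tree-level value. They also fix it up to a relative error of order $h/k$. For $SU(2)$ and $SU(3)$ the meson is an isolated particle for every $k\ge2$.

For $SU(2)$ with one flavour, the case worked out in [5], only the vacuum block contains singlets. The lightest massive state then has $12\le\pi M^2/g^2\le18$, while the tree-level value is 1. In this case there is no particle near the tree-level mass.

The Hamiltonian (2) is also that of massless QCD$_2$ at level $k$[7], so (i)–(iv) apply there. For $SU(N)$ with one massless adjoint Majorana fermion, $k=h=N$. At every finite $N$ the light-front theory then has a gap, and its lightest particle satisfies

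$$\tfrac92\le\frac{\pi M^2}{g^2N}\le6 .$$

The trial state $O_V$ is the one-current state of [10], and the use of quasi-primary states follows [11]. At $k=N\to\infty$, the upper bounds in (ii) and (iii) reduce to the one-state estimates 6 and 12 of [11]. The new ingredients are the construction of $H$, the inequality (16), the identity (18) and their consequences.

The published planar values[12] lie inside the bounds. In units of $g^2N/\pi$ they compare as follows.

| $k/N$ | $M_V^2$ from [12] | bounds (ii) | $M_0^2$ from [12] | bounds (iii) |
|---|---|---|---|---|
| 1 | 5.711 | $[4.5,\ 6]$ | 10.768 | $[8,\ 12]$ |
| 10 | 13.814 | $[144/11,\ 156/11]$ | 49.753 | $[44,\ 66]$ |

The large-$k$ expansion $\pi M_V^2/g^2\simeq k+(2\pi/\sqrt3)N$ of [12] also lies between the asymptotic bounds $k+3N$ and $k+4N$.

The special role of $\alpha=2$ is explained by the $\beta$ function. The following power counting is perturbative. Like [5], it presupposes a gauge-invariant subtraction scheme, which I take to be mass independent. Nothing in (i)–(iv) depends on it.

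Use the background-field method. Each gauge or ghost propagator carries $g^2$, and each vertex of the pure gauge action carries $g^{-2}$. Delete the matter lines and vertices from a one-particle-irreducible graph. A connected remaining piece with $l$ loops and $e$ ends on matter vertices carries $(g^2)^{l+e-1}$, and irreducibility excludes $e=1$.

A counterterm of order $g^{2r}$ has dimension $2-2r$. For $r\ge2$ there is none. For $r=1$ it is a gauge-invariant function of $V$, hence a constant. For $r=0$ there are two kinds of graph. The pure gauge one-loop graphs admit no invariant counterterm of dimension two. In the others the gauge field is external, so the fermions and $V$ do not interact. The only invariant local counterterm for $V$ is ${\rm tr}\,B_+B_-$, and its coefficient can be computed at $A=0$.

So for every $\alpha>1$, the parameters $g$ and $k$ are not renormalized, and $\alpha$ runs at all orders as in the ungauged $\sigma$ model. This extends the one-loop statement of [5]. Witten's one-loop result[3] becomes

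$$\frac{d\alpha}{d\ln E}=\frac hk\,\frac{\alpha(\alpha-2)}{(\alpha-1)^2},\tag{22}$$

where $E$ is the energy scale. The WZW point $\alpha=2$ is an exact zero. It is infrared attractive, since the operator that changes $\alpha$ has dimension $2+2\epsilon$[16].

Several questions remain open. I have not constructed the theory non-perturbatively for $\alpha\ne2$, nor established local commutativity or scattering theory for (2). For $k<2h/3$ the gap and the bounds hold, but I have not shown that $M_V$ is an eigenvalue.

**References**

[1] R. Jackiw and R. Rajaraman, Phys. Rev. Lett. 54 (1985) 1219.

[2] R. Rajaraman, Phys. Lett. B162 (1985) 148.

[3] E. Witten, Commun. Math. Phys. 92 (1984) 455.

[4] L. D. Faddeev and S. L. Shatashvili, Phys. Lett. B167 (1986) 225.

[5] G. Xu, arXiv:hep-ph/9901295.

[6] *Decoupled path integral formulation of chiral QCD$_2$ with $a_{JR}=2$*, arXiv:hep-th/9706103.

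[7] D. Kutasov and A. Schwimmer, arXiv:hep-th/9501024.

[8] D. Delmastro, J. Gomis and M. Yu, arXiv:2108.02202.

[9] A. Armoni, Y. Frishman and J. Sonnenschein, arXiv:hep-th/0011043; U. Trittmann, arXiv:hep-th/0110058.

[10] A. Abrashkin, Y. Frishman and J. Sonnenschein, arXiv:hep-th/0405165.

[11] E. Katz, G. Marques Tavares and Y. Xu, arXiv:1308.4980.

[12] W. Sun, arXiv:2612.42727, Table 3 and Section 6.3. The $g^2$ used there is twice the present one.

[13] P. Goddard and D. Olive, Int. J. Mod. Phys. A1 (1986) 303.

[14] L. Pukánszky, Math. Ann. 156 (1964) 96; V. de Alfaro, S. Fubini and G. Furlan, Nuovo Cim. A34 (1976) 569.

[15] G. H. Hardy, J. E. Littlewood and G. Pólya, *Inequalities* (Cambridge University Press, 1934), Chapter IX.

[16] V. G. Knizhnik and A. B. Zamolodchikov, Nucl. Phys. B247 (1984) 83.
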